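\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\TT{\mathcal T}
\def\FF{\mathcal F}
\def\WW{\mathcal W}
\def\HH{\mathcal H}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\proj{\operatorname{proj}}
\def\modd{\operatorname{mod}}
\def\add{\operatorname{add}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}

\title{On Linear Maximal Green Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

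\begin{abstract}
A maximal green sequence is linear when it is produced by a central charge. In supersymmetric gauge theory, these sequences describe the finite chambers of the BPS spectrum.

We bound the length of a linear maximal green sequence of an arbitrary quiver in terms of the number of vertices and of the largest arrow multiplicity met along the sequence. Hence every quiver of finite mutation type has only finitely many linear maximal green sequences. The bound comes from a theorem on arbitrary finite-dimensional algebras. This theorem also covers gentle algebras, and it proves Demonet's lattice point conjecture for algebras whose two-term silting complexes have endomorphism algebras of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}
Maximal green sequences were introduced by Keller \cite{Keller} as a combinatorial counterpart of stability conditions with finitely many stable objects. Those which actually come from a central charge are called \emph{linear} \cite{Igusa}. They are the sequences computed by the mutation method of theoretical physics \cite{ACCERV}. Not every maximal green sequence is linear, even in Dynkin type, see for instance \cite{LQ}.

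Br\"ustle, Dupont and P\'erotin \cite{BDP} raised the problem of the finiteness of the set of maximal green sequences. They proved finiteness for quivers of finite cluster type, for affine quivers and for acyclic quivers with three vertices. It was later proved for the mutation classes of affine quivers \cite{BHIT} and for domestic string algebras \cite{GS}. These results do not reach the quivers of general marked surfaces, nor the exceptional quivers of elliptic type or of type $\mathbb X_6$. For the sphere with four punctures and for $\mathbb X_6$, the article \cite{BDP} gives only empirical maximal lengths.

We solve the linear form of the problem for all quivers of finite mutation type. More generally, we show that a linear maximal green sequence of any quiver can stay only for a bounded number of steps among quivers with bounded arrow multiplicities. The reason is representation-theoretic: over any finite-dimensional algebra, a linear maximal green sequence can stay only for a bounded number of steps among silting complexes with small endomorphism algebras. We make no claim on non-linear sequences, and we do not prove finiteness for a general quiver of infinite mutation type, see Conjecture \ref{conj:all}.

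For the quiver of a surface, central charges correspond to flat surfaces, isolated stable modules to saddle connections, and families of stable modules to cylinders \cite{BS}. Flat surfaces with finitely many saddle connections are studied in \cite{Tahar}. From this viewpoint, our theorem is an algebraic relative of Masur's theorem on the existence of cylinders \cite{Masur}. The strategy of degenerating as far as possible, and then finding a cylinder in the limit, is borrowed from Smillie and Weiss \cite{SW}. We have no surface at our disposal. Its role is played by the convexity of the $E$-invariant of Derksen and Fei \cite{DF} and by an argument on pencils of morphisms in a tilted heart.

\subsection*{Organisation of the article}
Section \ref{section:linear} defines linear maximal green sequences and states the boundedness theorems. The short Section \ref{section:BPS} translates them into the language of BPS spectra. Section \ref{section:finite} draws the consequences for finite mutation type, for gentle algebras and for Demonet's conjecture.

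Section \ref{section:silting} collects the background on silting theory, and Section \ref{section:pencil} gives a criterion for the existence of a family of stable modules. The postponed proofs occupy Sections \ref{section:proofslinear} and \ref{section:proofsfinite}.

\section{Linear green sequences}\label{section:linear}
We identify $\C$ with $\R^2$, so that $\det(e^{it},z)=\Im(e^{-it}z)$. A \emph{central charge} is an additive map $Z:\Z^n\to\C$ which sends each vector of the canonical basis to the open upper half-plane.

\subsection{Quivers}
We use the conventions of \cite{BDP}. A \emph{cluster quiver} $Q$ is a finite quiver without loops or $2$-cycles, with vertices $1,\dots,n$. Its \emph{height} is the largest number of arrows between two vertices. The framed quiver $\widehat Q$ has an additional frozen vertex $j'$ and an arrow $j\to j'$ for each $j$. In a quiver obtained from $\widehat Q$ by mutations, the \emph{$\mathbf c$-vector} of a non-frozen vertex records the signed numbers of arrows from this vertex to the frozen ones. The vertex is \emph{green} if its $\mathbf c$-vector is non-negative. A \emph{maximal green sequence} of \emph{length} $l$ is a sequence of mutations at green vertices
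$$\widehat Q=R^{(0)}\to R^{(1)}\to\dots\to R^{(l)}$$
such that $R^{(l)}$ has no green vertex. We write $Q^{(k)}$ for the non-frozen part of $R^{(k)}$.

\begin{defi}[Linear sequences for a quiver]\label{defi:quiver}
A maximal green sequence is \emph{linear} if there are a central charge $Z$ and numbers $0<t_1<\dots<t_l<\pi$ with the following property. Set $t_0=t_l-\pi$ and $t_{l+1}=t_1+\pi$. Then $\Im(e^{-it}Z(c))>0$ for every $\mathbf c$-vector $c$ of $R^{(k)}$ and every $t\in(t_k,t_{k+1})$.
\end{defi}

\subsection{Algebras}
Algebras are basic and finite-dimensional over an algebraically closed field $K$. Let $A$ be an algebra with simple modules $S_1,\dots,S_n$ and projective covers $P_1,\dots,P_n$. We identify $K_0(\modd A)$ with $\Z^n$. We identify $K_0(\proj A)\otimes\R$ with the space of \emph{weights} $\Hom(\Z^n,\R)$ by setting $[P_i](S_j)=\delta_{ij}$.

A complex $U\in K^b(\proj A)$ is \emph{presilting} if $\Hom(U,U[i])=0$ for all $i>0$. It is \emph{silting} if moreover it generates $K^b(\proj A)$ as a thick subcategory, and \emph{two-term} if it is concentrated in degrees $-1$ and $0$. Silting complexes are always taken basic. They are ordered by setting $T\le T'$ when $\Hom(T',T[i])=0$ for all $i>0$, see \cite{AI}. We denote by $C(U)$ the closed cone spanned by the classes of the indecomposable summands of $U$.

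\begin{defi}[Linear sequences for an algebra]\label{defi:algebra}
A \emph{maximal green sequence} for $A$ is a chain of two-term silting complexes
$$A[1]=T_0<T_1<\dots<T_l=A$$
in which consecutive terms differ by one indecomposable summand. For a central charge $Z$ and $v\in\C$, consider the weight
$$\theta_v=\det(Z(-),v).$$
The sequence is \emph{linear} if there are $Z$ and $t_0,\dots,t_{l+1}$ as in Definition \ref{defi:quiver} such that $\theta_{e^{it}}$ lies in the interior of $C(T_k)$ for every $t\in(t_k,t_{k+1})$.
\end{defi}

\subsection{Boundedness}
The following two theorems are proved in Section \ref{section:proofslinear}.

\begin{theorem}\label{theorem:algebra}
For all $n,d\ge1$ there is an integer $N(n,d)$ with the following property. Let $T_0<\dots<T_l$ be a linear maximal green sequence for an algebra with $n$ simple modules, and let $0\le p\le q\le l$. If $\dim\End(T_k)\le d$ for all $p\le k\le q$, then $q-p\le N(n,d)$.
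\end{theorem}

\begin{theorem}\label{theorem:quiver}
For all $n,h\ge1$ there is an integer $N'(n,h)$ with the following property. Consider a linear maximal green sequence for a cluster quiver with $n$ vertices. If $Q^{(k)}$ has height at most $h$ for all $p\le k\le q$, then $q-p\le N'(n,h)$.
\end{theorem}

\begin{rmq}
\begin{enumerate}
\item The dependence on $d$ cannot be removed. With two simple modules every maximal green sequence is linear, and arbitrarily large lengths occur by \cite{AHIKM}.
\item Maximality is essential. The Kronecker quiver has an infinite green sequence of constant height which is produced by a central charge.
\item The proof is by compactness and gives no explicit value for $N(n,d)$.
\end{enumerate}
\end{rmq}

\subsection{A conjecture on finiteness}
\begin{conj}\label{conj:all}
Every cluster quiver has only finitely many linear maximal green sequences.
\end{conj}

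By Theorem \ref{theorem:quiver}, the conjecture holds for $Q$ if and only if the heights met along the linear maximal green sequences for $Q$ are bounded.

\section{Linear green sequences and BPS chambers}\label{section:BPS}
In the mutation method of \cite{ACCERV}, the nodes of a BPS quiver carry charges whose central charges lie in a half-plane. One rotates this half-plane and mutates at a node whenever its central charge is about to leave it. The charges are the $\mathbf c$-vectors, see \cite[\S3]{BDP}. Thus the method completes a half-turn in finitely many steps, one node at a time, exactly in the situation of Definition \ref{defi:quiver}. The spectrum then consists of $l$ hypermultiplets and of their antiparticles. We call \emph{finite chamber} the set of central charges producing a given linear maximal green sequence.

The complete $\mathcal N=2$ theories of Cecotti and Vafa have BPS quivers of finite mutation type \cite{CV}. Theorem \ref{theorem:mutfinite} below therefore says that the BPS quiver of a complete theory has finitely many finite chambers. It also bounds the number of states in such a chamber in terms of the rank of the charge lattice.

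\section{The finite mutation type and other consequences}\label{section:finite}
\subsection{The finite mutation type}
A cluster quiver is of \emph{finite mutation type} if its mutation class is finite. By \cite{FeST}, the connected ones are the quivers with at most two vertices, the quivers of triangulated surfaces and the members of eleven exceptional classes.

\begin{theorem}\label{theorem:mutfinite}
Let $Q$ be a connected quiver of finite mutation type with $n$ vertices. Then $Q$ has finitely many linear maximal green sequences, and their lengths are bounded by a function of $n$.
\end{theorem}
\begin{proof}
If $n\le2$, all maximal green sequences have length at most $3$ by \cite[Lemma 5.1]{BDP}. If $n\ge3$, all quivers in the mutation class have height at most $2$ by \cite{DO}, so the lengths are at most $N'(n,2)$. There are at most $n^l$ sequences of length $l$.
\end{proof}

\subsection{Gentle algebras}
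We say that an algebra is \emph{End-bounded} if $\dim\End(T)$ is bounded as $T$ runs over its two-term silting complexes. A silting complex has $n$ upward mutations. Hence an End-bounded algebra has finitely many linear maximal green sequences by Theorem \ref{theorem:algebra}.

\begin{corol}
A gentle algebra with $n$ simple modules has finitely many linear maximal green sequences, and their lengths are bounded by a function of $n$.
\end{corol}
\begin{proof}
By \cite{SZ}, the endomorphism algebra of a silting complex is again gentle. It has at most $2n$ arrows. A non-zero path of positive length repeats no arrow, and it is determined by its first arrow and its length. So the dimension is at most $n+4n^2$.
\end{proof}

\subsection{Demonet's conjecture}
An algebra is \emph{$\tau$-tilting finite} if it has finitely many two-term silting complexes or, equivalently, finitely many bricks \cite{DIJ}. Demonet's lattice point conjecture, see \cite[Conjecture 5.3]{Asai}, asserts that $A$ is $\tau$-tilting finite as soon as every element of $K_0(\proj A)$ is the class of a two-term presilting complex. The next theorem is proved in Section \ref{section:proofsfinite}.

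\begin{theorem}\label{theorem:Demonet}
Demonet's conjecture holds for End-bounded algebras.
\end{theorem}

Mousavand and Paquette \cite{MP} proved that an algebra with a rational ray outside all the cones $C(T)$ has infinitely many bricks of some fixed dimension. It follows that End-bounded algebras satisfy the second brick-Brauer--Thrall conjecture: if they have infinitely many bricks, then they have infinitely many of the same dimension.

\section{Silting complexes and stability}\label{section:silting}
\subsection{Stable modules}
Let $\theta$ be a weight. We denote by $\TT_\theta$ the class of modules all of whose non-zero quotients have $\theta>0$. We denote by $\FF_\theta$, respectively $\overline\FF_\theta$, the class of modules all of whose non-zero submodules have $\theta<0$, respectively $\theta\le0$. Then $(\TT_\theta,\overline\FF_\theta)$ is a torsion pair and $\FF_\theta$ is a torsion-free class. The modules $M\in\overline\FF_\theta$ with $\theta(M)=0$ are \emph{$\theta$-semistable}. They form an abelian category $\WW_\theta$ whose simple objects are the \emph{$\theta$-stable} modules.

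We use the following known facts.
\begin{enumerate}
\item[(S1)] The cones of the basic two-term presilting complexes form a fan, and non-isomorphic complexes have different cones. The classes of the summands of a two-term silting complex form a $\Z$-basis of $K_0(\proj A)$ \cite{AIR,DIJ}. Each vector of the dual basis is non-negative or non-positive \cite{Treffinger}.
\item[(S2)] If $U$ has $p$ non-isomorphic indecomposable summands and $\theta$ lies in the relative interior of $C(U)$, then there are exactly $n-p$ isomorphism classes of $\theta$-stable modules. If $U=T$ is silting, then $\TT_\theta$ and $\FF_\theta$ depend only on $T$ \cite{BST,Yurikusa}. We denote them by $\TT(T)$ and $\FF(T)$.
\item[(S3)] In a maximal green sequence, let $B_k$ be the stable module of the facet $C(T_{k-1})\cap C(T_k)$. Its dimension vector is the primitive non-negative normal vector of this facet. The class $\TT(T_k)$ consists of the modules filtered by $B_1,\dots,B_k$, and $\FF(T_k)$ of those filtered by $B_{k+1},\dots,B_l$ \cite{Treffinger}, \cite[Appendix]{KD}.
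\end{enumerate}
For a fixed module, membership in $\TT_\theta$ or in $\FF_\theta$ is an open condition on $\theta$. Therefore
\begin{equation}\label{eq:closed}
\TT_\theta\subset\TT(T)\quad\text{and}\quad\FF_\theta\subset\FF(T)\qquad\text{for all }\theta\in C(T).
\end{equation}

\subsection{Coordinates}\label{ssection:coord}
Fix a linear maximal green sequence with central charge $Z$. We extend it to all $k\in\Z$ by setting $T_{k+l}=T_k[-1]$ and $t_{k+l}=t_k+\pi$. Let $V_k$ be the closed sector of vectors with phase in $[t_k,t_{k+1}]$, so that $\theta_v\in C(T_k)$ for $v\in V_k$.

Write $T_k=\bigoplus_jX_{k,j}$ in such a way that $T_{k-1}$ and $T_k$ differ only at one index $i_k$. Define vectors $z_{k,j}\in\R^2$ by
$$\theta_v=\sum_jy_{k,j}(v)[X_{k,j}],\qquad y_{k,j}(v)=\det(v,z_{k,j}).$$
With $X_{0,j}=P_j[1]$, we have $z_{0,j}=Z(S_j)$. Let $m_{k,j}$ be the multiplicity of $X_{k,j}$ in the middle term of the exchange triangle between $T_{k-1}$ and $T_k$. Then $0\le m_{k,j}\le\dim\End(T_{k-1})$. Setting $w_k=z_{k-1,i_k}$, we get
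\begin{equation}\label{eq:rule}
z_{k,i_k}=-w_k,\qquad z_{k,j}=z_{k-1,j}+m_{k,j}w_k\quad(j\ne i_k).
\end{equation}
The vector $w_k$ has phase $t_k$. No coordinate $y_{k-1,j}$ with $j\neq i_k$ vanishes at $e^{it_k}$, for otherwise $y_{k,j}$ would be negative just after $t_k$. So the facets are crossed in their relative interiors. By (S2), for each $t\in[0,\pi]$ there is at most one $\theta_{e^{it}}$-stable module.

\subsection{Rotation and restriction}
Let $T$ be a silting complex. By \cite{IJY} and \cite[Appendix]{BY}, there is a full functor from the cones of morphisms in $\add T[-1]$ to the two-term complexes of projective $\End(T)$-modules. It sends $T$ to $\End(T)[1]$ and preserves classes and the numbers $\dim\Hom(X,Y[1])$. It induces an order isomorphism, compatible with summands, from the silting complexes between $T$ and $T[-1]$ to the two-term silting complexes of $\End(T)$. This gives the following form of the Rotation Lemma of \cite{BHIT}.

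\begin{lem}\label{lem:rotation}
The images of $T_k,\dots,T_{k+l}$ form a linear maximal green sequence for $A_k=\End(T_k)$, with central charge $S_j\mapsto e^{-it}z_{k,j}$ for any $t\in(t_k,t_{k+1})$. The dimensions of the endomorphism algebras do not increase. \qed
\end{lem}

\begin{lem}\label{lem:restriction}
Assume that $n\ge2$ and that $P_j[1]$ is a summand of $T_0,\dots,T_q$. Let $I$ be the ideal generated by the idempotent $e_j$. Then $A/I$ has a linear maximal green sequence $(\overline T_k)$ of length at least $q$ such that $\dim\End(\overline T_k)\le\dim\End(T_k)$ for $k\le q$.
\end{lem}
\begin{proof}
The complexes $T_k/T_kI$ are silting over $A/I$, up to multiplicities. So the restriction $\bar\theta_t$ of $\theta_{e^{it}}$ to $K_0(\modd A/I)$ always lies in a silting cone. A $\bar\theta_t$-stable module is a $\theta_{e^{it}}$-stable $A$-module. By (S2), the weight $\bar\theta_t$ lies in the interior of a silting cone, except when $t=t_k$ and $B_kI=0$. In that case it crosses the relative interior of a facet, and $B_k$ enters the torsion class. We thus get a linear maximal green sequence. For $k\le q$ we have $H^0(T_k)I=0$, hence $B_kI=0$, and the $k$th term is given by $T_k/T_kI$.

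Write $T_k=(X^{-1}\xrightarrow{\partial}X^0)$ with $k\le q$, so that $X^0I=\partial(X^{-1}I)$. Lift the two components of an endomorphism of $T_k/T_kI$ to maps $f^{-1},f^0$. Then $f^0\partial-\partial f^{-1}=\partial h$ for some $h:X^{-1}\to X^{-1}I$, and $(f^{-1}+h,f^0)$ is a chain map. Thus $\End(T_k)\to\End(T_k/T_kI)$ is surjective.
\end{proof}

\subsection{The $E$-invariant}
For $g,h\in K_0(\proj A)$, let $E(g,h)$ be the minimum of $\dim\Hom(X,Y[1])$ over the two-term complexes $X,Y$ of classes $g,h$. By \cite{DF}, the minimum is attained by a general pair of presentations, and by any pair of presilting complexes of these classes. In particular $E$ is subadditive in each variable.

A function is \emph{sublinear} if it is convex and positively homogeneous. We write $|\cdot|$ for the Euclidean norm in the basis $([P_j])$.

\begin{lem}\label{lem:e}
There is a continuous function $e$ on pairs of weights, sublinear in each variable, such that
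$$0\le e(g,h)\le n(\dim A)\,|g|\,|h|,$$
and such that for two-term silting complexes $\bigoplus X_i$, $\bigoplus Y_j$ and real numbers $a_i,b_j\ge0$,
$$e\Big(\sum a_i[X_i],\sum b_j[Y_j]\Big)=\sum a_ib_j\dim\Hom(X_i,Y_j[1]).$$
\end{lem}
\begin{proof}
For rational $g,h$, the quotient $E(ag,bh)/ab$ does not increase when the positive integers $a,b$ are replaced by multiples. Let $e(g,h)$ be its infimum. This function is sublinear in each variable and satisfies the last formula. The bound holds because $\Hom(X,Y[1])$ is a quotient of $\Hom(X^{-1},Y^0)$. Sublinearity then gives
$$|e(g,h)-e(g',h)|\le n(\dim A)|g-g'||h|,$$
and similarly in $h$. So $e$ extends by continuity.
\end{proof}

\section{Families of stable modules}\label{section:pencil}
The next proposition is modelled on the Kronecker quiver. There, a pencil of morphisms between two line bundles on the projective line produces the family of points.

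\begin{prop}\label{prop:pencil}
Let $A$ be an algebra and $\theta$ a weight. Assume that:
\begin{enumerate}
\item there is $c>0$ such that $|\theta(M)|\ge c$ for all non-zero $M\in\TT_\theta\cup\FF_\theta$;
\item $\FF_\theta$ contains modules of unbounded dimensions on which $\theta$ is bounded.
\end{enumerate}
Then there are infinitely many non-isomorphic $\theta$-stable modules with the same dimension vector.
\end{prop}
\begin{proof}
Let $\HH\subset D^b(\modd A)$ be the tilted heart \cite{HRS} consisting of the complexes $X$ with $H^0X\in\overline\FF_\theta$, with $H^1X\in\TT_\theta$, and with no other cohomology. The function $r=-\theta$ is additive and non-negative on $\HH$. It vanishes exactly on $\WW=\WW_\theta$, which is thus a Serre subcategory of $\HH$. A module in $\overline\FF_\theta$ has a largest semistable submodule, with quotient in $\FF_\theta$. So by (1), all non-zero values of $r$ are at least $c$.

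The subobjects of $X\in\HH$ which lie in $\WW$ are the semistable submodules of $H^0X$, so there is a largest one. Call $X$ \emph{pure} if this subobject is zero. The modules in $\FF_\theta$ are pure. Call a non-zero pure object \emph{primitive} if all its proper quotients lie in $\WW$. A non-zero subobject of a primitive object is primitive. A non-zero morphism between primitive objects is a monomorphism with cokernel in $\WW$.

If a non-zero pure object is not primitive, it has a proper quotient which is non-zero and pure. By induction, every pure $X$ has a filtration with at most $r(X)/c$ factors, all primitive.

Let $A'$ be the largest quotient of the module $A$ lying in $\FF_\theta$. For $M\in\FF_\theta$ we have $\dim\Hom(A',M)=\dim M$. Filtering $A'$ and the modules given by (2), we find primitive objects $L,L'$ with $\dim\Hom(L,L')\ge2$. The class $[L']-[L]$ is the dimension vector of a module in $\WW$. Choose such a pair for which the dimension of this module is minimal.

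Let $f,g:L\to L'$ be linearly independent, and let $R_\lambda$ be the cokernel of $f-\lambda g$ for $\lambda\in K$. The finite-dimensional algebra $\End(L)$ has no zero divisors, so it equals $K$. Hence $L\not\simeq L'$ and $R_\lambda\ne0$.

Suppose that the conclusion fails. Then one stable module $S$ is a quotient of $R_\lambda$ for infinitely many $\lambda$. So the pencil
$$\Hom(L',S)\to\Hom(L,S),\qquad\varphi\mapsto\varphi f-\lambda\varphi g,$$
is not injective over $K(\lambda)$. By Kronecker's classification of pencils, there is a subspace $V\subset\Hom(L',S)$ such that $U=Vf+Vg$ satisfies $\dim U<\dim V$.

Since $S$ is simple in $\HH$ and $\End(S)=K$, the evaluation maps $L'\to S\otimes V^*$ and $L\to S\otimes U^*$ are epimorphisms. Their kernels $L'_1$ and $L_1$ are primitive. The maps $f,g$ restrict to maps $L_1\to L_1'$. These remain independent, because every non-zero combination of $f$ and $g$ is a monomorphism. But
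$$[L'_1]-[L_1]=[L']-[L]-(\dim V-\dim U)[S],$$
which contradicts minimality.
\end{proof}

\section{Proofs of Section \ref{section:linear}}\label{section:proofslinear}
We prove Theorem \ref{theorem:algebra} by induction on $n$, for all fields at once. If $n=1$, then $l=1$. Let $n\ge2$, fix $d$ and put $N=N(n-1,d)+1$. Until the end of Section \ref{ssection:end} we assume, for a contradiction, that $q-p$ is unbounded.

The plan is to pass to a bi-infinite limit which is as degenerate as possible. After a second limit, convexity will force the walls to be regularly spaced. Proposition \ref{prop:pencil} will then apply in the direction where they accumulate.

\subsection{Tracks and their limits}
Consider a sequence as in the theorem, with the notation of Section \ref{ssection:coord}. For $p\le k\le q$, identify $K_0(\proj A_k)$ with $K_0(\proj A)$ as in Lemma \ref{lem:rotation}. Put $e_k(v,v')=e(\theta_v,\theta_{v'})$, where $e$ is the function of Lemma \ref{lem:e} for $A_k$. If $v\in V_a$ and $v'\in V_b$ with $k\le a,b\le k+l$, then
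\begin{equation}\label{eq:formula}
e_k(v,v')=\sum_{i,j}y_{a,i}(v)\,y_{b,j}(v')\dim\Hom(X_{a,i},X_{b,j}[1]).
\end{equation}
The right-hand side does not depend on $k$ and vanishes for $a\ge b$. It is unchanged when $(a,b,v,v')$ is replaced by $(a+l,b+l,-v,-v')$.

We call \emph{track} the family $(i_k,m_{k,j},z_{k,j},t_k,e_k)$ indexed by $p<k\le q$. We allow ourselves to translate the indices. We also allow ourselves to apply an element $g\in GL_2^+(\R)$: it acts on the vectors, it acts on the phases through a lift, and the new functions are given by $e^g_k(gv,gv')=(\det g)^2e_k(v,v')$.

A \emph{limit track} is a family indexed by $\Z$, with vectors $z_{0,j}$ spanning $\R^2$, which is a limit of tracks whose index sets exhaust $\Z$. Convergence is understood for each $k$ separately, and locally uniformly for $e_k$. We define $w_k$, $y_{k,j}$ and $V_k$ as before. We also put
$$\|v\|_k^2=\sum_jy_{k,j}(v)^2,\qquad\alpha_k^2=\sum_{i<j}\det(z_{k,i},z_{k,j})^2.$$
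If $\angle_k$ denotes the oriented angle for the Euclidean norm $\|\cdot\|_k$, then
\begin{equation}\label{eq:sine}
\alpha_k\det(v,v')=\|v\|_k\|v'\|_k\sin\angle_k(v,v').
\end{equation}

When $l\ge2$, we can normalise a track so that $\|\cdot\|_0$ is the standard norm and $t_0\in[0,2\pi]$. For each $k$, the data then range over a relatively compact set, by \eqref{eq:rule} and Lemma \ref{lem:e}. So limit tracks exist. By a diagonal argument, any sequence of limit tracks with bounded $z_{0,j}$, bounded $t_0$ and $\alpha_0$ bounded away from zero has a subsequence converging to a limit track.

\begin{lem}\label{lem:properties}
A limit track has the following properties.
\begin{enumerate}
\item[(T1)] Rule \eqref{eq:rule} holds with $0\le m_{k,j}\le d$. In particular, the ratios $\|v\|_{k+1}/\|v\|_k$ and $\alpha_{k+1}/\alpha_k$ lie between two positive constants.
\item[(T2)] We have $t_k\le t_{k'}\le t_k+\pi$ for $k\le k'$. Moreover $y_{k,j}\ge0$ on $V_k$, and $w_k\in\R_{\ge0}e^{it_k}$.
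\item[(T3)] Any $N$ consecutive terms of $(i_k)$ take all the values $1,\dots,n$.
\item[(T4)] Iterating \eqref{eq:rule} expresses $(z_{k',j})_j$ in terms of $(z_{k,j})_j$ by a matrix in $GL_n(\Z)$ in which each row is non-negative or non-positive. For $k'>k$, the row expressing $w_{k'}$ is non-negative.
\item[(T5)] The function $e_k$ is sublinear in each variable, and $0\le e_k(v,v')\le nd\,\|v\|_k\|v'\|_k$.
\item[(T6)] We have $e_k(v,v')=0$ for $v,v'$ in the interior of $V_k$. We have $e_k(v,v)=0$ if the phase of $v$ is in $(t_k,t_{k+1}+\pi)$.
\item[(T7)] Let $k<k'$. If $v,v'$ have phases in $(t_{k'},t_{k+1}+\pi)$, then $e_k(v,v')=e_{k'}(v,v')$. If they have phases in $(t_k,t_{k'+1})$, then $e_k(v,v')=e_{k'}(-v,-v')$.
\end{enumerate}
\end{lem}
\begin{proof}
All these properties pass to limits, so it suffices to check them for tracks. Properties (T1) and (T2) are in Section \ref{ssection:coord}. If (T3) failed, Lemmas \ref{lem:rotation} and \ref{lem:restriction} would contradict the induction hypothesis. Property (T4) follows from (S1) and (S3) for $A_k$, applied to $T_{k'}$ if $k'\ge k$ and to $T_{k'+l}=T_{k'}[-1]$ otherwise. The last three properties follow from Lemma \ref{lem:e} and \eqref{eq:formula}.
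\end{proof}

In a limit track some sectors may collapse and some vectors may vanish. We call an index $k$ \emph{open} if $t_k<t_{k+1}$. In this case $y_{k,j}$ is positive on the interior of $V_k$, unless $z_{k,j}=0$.

\begin{lem}\label{lem:open}
Among any $N$ consecutive indices, one is open. The number of $j$ such that $z_{k,j}=0$ is the same for all open $k$.
\end{lem}
\begin{proof}
Suppose that $t_k=\dots=t_{k+N}=t$. By \eqref{eq:rule} and (T2), the numbers $y_{k,j}(e^{it})$ do not change during these $N$ steps, and they vanish at each index which is used. By (T3) they all vanish. This is impossible since the $z_{k,j}$ span $\R^2$.

Let $k,k'$ be open and assume that $z_{k',j}=0$. Evaluate $y_{k',j}$ in the interior of $V_k$. By (T4), the $j$th row of the transition matrix is supported on the indices $i$ with $z_{k,i}=0$. The rows are independent, so there are at most as many zero vectors at $k'$ as at $k$. We conclude by symmetry.
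\end{proof}

\begin{lem}\label{lem:lower}
Let $k$ and $k'\ge k+N$ be open, and let $v,v'$ be interior to $V_k,V_{k'}$ respectively. Then $e_k(v,v')\ge y_{k,i}(v)\,y_{k',j}(v')>0$ for some $i,j$.
\end{lem}
\begin{proof}
Let $J$ and $J'$ be the sets of indices of the non-zero vectors at $k$ and $k'$. Take an approximating track with the same discrete data between $k$ and $k'$. In it, put $U=\bigoplus_{i\in J}X_{k,i}$ and $U'=\bigoplus_{j\in J'}X_{k',j}$. By \eqref{eq:formula}, it is enough to show that $\Hom(U,U'[1])\ne0$.

Otherwise $U\oplus U'$ gives a two-term presilting complex over $A_k$. Using the coordinates of the limit track, consider the linear map
$$u\longmapsto\sum_iy_{k,i}(u)[X_{k,i}]=\sum_jy_{k',j}(u)[X_{k',j}].$$
For small $\delta>0$, it sends $v+\delta v'$ to the relative interiors of both $C(U)$ and $C(U\oplus U')$. By (S1), $U'\in\add U$. So $T_k$ and $T_{k'}$ have a common indecomposable summand $X$. For $k\le a\le k'$, the inequalities $T_k\le T_a\le T_{k'}$ show that $T_a\oplus X$ is presilting. Hence $X$ is a summand of every $T_a$, contrary to (T3).
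\end{proof}

\subsection{Extremal limit tracks}
We call a limit track \emph{extremal} if the number of zero vectors in Lemma \ref{lem:open} is maximal among all limit tracks. For an open index $k$, let $v_k$ be the unit vector bisecting $V_k$ for the norm $\|\cdot\|_k$. We say that $k$ is \emph{$\eps$-good} if $V_k$ has $\angle_k$-angle at least $\eps$, and $y_{k,j}(v_k)\ge\eps$ whenever $z_{k,j}\ne0$. This notion is invariant under $GL_2^+(\R)$.

\begin{lem}\label{lem:good}
For an extremal limit track, there is $\eps\in(0,1)$ such that among any $N$ consecutive indices one is $\eps$-good.
\end{lem}
\begin{proof}
Otherwise, for each $r\ge2$ there is $k_r$ such that no index in $[k_r,k_r+N)$ is $1/r$-good. Translate $k_r$ to $0$, normalise and pass to a limit. The limit has an open index $a\in[0,N)$. For large $r$, the index $k_r+a$ is open and has the maximal number of zero vectors. Along a subsequence, these occupy fixed positions. By maximality, no other vector tends to zero. So the indices $k_r+a$ are $\eps$-good for a fixed $\eps>0$, a contradiction.
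\end{proof}

Given an extremal limit track, we fix such an $\eps$ and simply speak of \emph{good} indices. The letters $c,C$ denote positive constants which may depend on the track but not on the indices. We write $a\asymp b$ for $cb\le a\le Cb$.

\begin{lem}\label{lem:area}
In an extremal limit track, $\alpha_k\asymp1$.
\end{lem}
\begin{proof}
Let $k$ be good, and let $v,v'$ have increasing phases in $[t_{k+1},t_k+\pi]$. We claim that
\begin{equation}\label{eq:lipschitz}
e_k(v,v')\le C\alpha_k\det(v,v').
\end{equation}
Their angle is at most $\pi-\eps$. If it is at least $\pi/2$, the claim follows from (T5) and \eqref{eq:sine}. Otherwise write $v'=\lambda v+u$ with $\lambda\ge0$ and $u$ orthogonal to $v$. By (T5) and (T6),
$$e_k(v,v')\le e_k(v,u)\le nd\,\|v\|_k\|u\|_k=nd\,\alpha_k\det(v,v').$$

Now let $a$ be good, and choose a good $b\in[a+N,a+2N)$. Lemma \ref{lem:lower} gives $e_a(v_a,v_b)\ge\eps^2$. By (T1) and \eqref{eq:sine}, we have $\det(v_a,v_b)\le C/\alpha_a$. If $k\notin[a,b]$, then (T7) and \eqref{eq:lipschitz} give
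$$\eps^2\le e_k(\pm v_a,\pm v_b)\le C\alpha_k/\alpha_a,$$
with the sign $+$ if $k<a$ and the sign $-$ if $k>b$. If $k\in[a,b]$, then $\alpha_a\le C\alpha_k$ by (T1). So $\alpha_a\le C\alpha_k$ for all good $a,k$. We conclude by Lemma \ref{lem:good} and (T1).
\end{proof}

We will use the lemma in affine charts. Let $\det(u,\omega)=1$ and put $v(s)=u+s\omega$. Let $k$ be a good index such that $\det(-,\omega)>0$ on the interior of $V_k$. Define $s_k$ and $\rho_k$ by
$$v(s_k)\in\R_{>0}v_k,\qquad\rho_k=\|v(s_k)\|_k^2.$$
The angle $\angle_k(v_k,\omega)$ lies in $[\eps/2,\pi-\eps/2]$. So \eqref{eq:sine} and Lemma \ref{lem:area} give
\begin{equation}\label{eq:chart}
\|\omega\|_k\asymp\rho_k^{-1/2},\qquad\text{and $v(s)$ is interior to $V_k$ for }|s-s_k|\le c\rho_k.
\end{equation}

\subsection{A regularly spaced limit track}
\begin{prop}\label{prop:parabolic}
There is a limit track with $t_0<0<t_1$ and with all phases $t_k$ in $(-\pi/2,\pi/2)$, such that
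$$w_k=a_k\,(1,\sigma_k),\qquad\sigma_k=\tan t_k,\qquad a_k\in\{0\}\cup[c,C],$$
and $\sigma_k\to\pm\infty$ as $k\to\pm\infty$.
\end{prop}
\begin{proof}
\emph{Step 1: a second limit.} Start from an extremal limit track in which $0$ is good, and use a chart with $\omega=-v_0$. The function
$$f_0(s,s')=e_0(v(s),v(s'))$$
is convex in each variable and Lipschitz on bounded sets. By (T6), it vanishes on the whole diagonal.

The sectors $V_k$ with $k\ge1$ have phases in $[t_1,t_0+\pi]$, so they fill a bounded interval of the chart. Their interiors are disjoint. By \eqref{eq:chart}, $\rho_k\to0$ as $k\to+\infty$ through good indices.

For such a $k$, let $g_k\in SL_2(\R)$ be given by
$$g_k^{-1}(1,s)=\rho_k^{-1/2}\,v(s_k+\rho_ks).$$
Translate $k$ to $0$ and apply $g_k$, lifting the phases of the chart to $(-\pi/2,\pi/2)$. By \eqref{eq:chart} and Lemma \ref{lem:area}, a subsequence of the resulting families converges to a limit track in which $t_0<0<t_1$. The index $0$ has kept its zero vectors, so the new track is extremal. Its phases lie in $[-\pi/2,\pi/2]$, and in fact in the open interval by Lemma \ref{lem:open}.

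Along a further subsequence, the functions
$$\rho_k^{-1}f_0(s_k+\rho_ks,\;s_k+\rho_ks')$$
converge locally uniformly to a function $f$ on $\R^2$. This function is globally Lipschitz, convex in each variable and zero on the diagonal.

From now on, all notation refers to the new track and to the chart $v(s)=(1,s)$, $\omega=(0,1)$. By (T7) for the old track, we have
\begin{equation}\label{eq:f}
f(s,s')=e_k(v(s),v(s'))\qquad\text{for all $k\in\Z$ and }s,s'>\sigma_k.
\end{equation}

\emph{Step 2: the numbers $\rho_k$ are comparable.} By convexity, the limit $\kappa=\lim_{s'\to+\infty}f(s,s')/s'$ exists. It is finite and independent of $s$ because $f$ is Lipschitz. The expression
$$\kappa(s'-s)-f(s,s')$$
vanishes at $s'=s$, is non-decreasing in $s'$ and is concave in $s$. Let $D(s)\in[0,\infty]$ be its limit as $s'\to+\infty$. Since $f(s,s')\le\kappa(s'-s)$ for $s'\ge s$, Lemma \ref{lem:lower} shows that $\kappa>0$.

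Let $k$ be good. By (T6), \eqref{eq:chart} and \eqref{eq:f}, we have $f(s_k,s_k+c\rho_k)=0$. Hence
$$D(s_k)\ge c\kappa\rho_k.$$
On the other hand, put $v=v(s_k)$. Then $\kappa=e_k(v,\omega)$ by \eqref{eq:f}, and $(s'-s_k)\omega=v(s')-v$. For $s'\ge s_k$, sublinearity gives $\kappa(s'-s_k)\le f(s_k,s')+e_k(v,-v)$. By (T5),
$$D(s_k)\le nd\,\rho_k.$$
As $f$ is Lipschitz, $D$ is therefore finite everywhere. It is a non-negative concave function on the whole real line, so it is constant. The two estimates now show that $\rho_k\asymp1$ for all good $k\in\Z$.

\emph{Step 3: conclusion.} By \eqref{eq:chart}, every good sector contains an interval of the chart of length at least $c$. So $\sigma_k\to\pm\infty$.

Fix $k$, and choose good indices $a\in[k-N,k)$ and $b\in[k,k+N)$. Then $s_a<\sigma_k<s_b$, so $\|v(\sigma_k)\|_a\le C$ by Step 2 and (T1). By (T4) and (T1), $w_k$ is a combination of the $z_{a,j}$ with bounded non-negative integer coefficients. Hence
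$$a_k=\det(w_k,\omega)\le C\|\omega\|_a\le C.$$
If $w_k\ne0$, then also $\det(v_a,w_k)\ge\eps$. This gives $\|w_k\|_a\ge c$ by \eqref{eq:sine}, and therefore $a_k\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:algebra}}\label{ssection:end}
\begin{proof}
Write the limit track of Proposition \ref{prop:parabolic} as a limit of tracks indexed by $r$. Apply Lemma \ref{lem:rotation} to each of them at the index $0$, with $t=0$. For large $r$, we obtain an algebra $A^{(r)}$ of dimension at most $d$ and a linear maximal green sequence $(T^{(r)}_k)$. The lengths $l_r$ tend to infinity, and the central charges $Z_r$ converge to the map $Z:S_j\mapsto z_{0,j}$. We put $\theta_v=\det(Z(-),v)$ and
$$\theta=\theta_{(0,1)}=\Re Z.$$

Let $\beta_k\in\Z^n$ be the row of (T4) expressing $w_k$ in terms of the $z_{0,j}$. Thus $Z(\beta_k)=w_k$ and $\theta(\beta_k)=a_k$. For fixed $k$ and large $r$, the following objects depend only on the discrete data of the limit track.
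\begin{itemize}
\item If $k\ge1$, the $k$th stable module has dimension vector $\beta_k$. The cone $C(T^{(r)}_k)$ contains $\theta_v$ for $v\in V_k$.
\item If $k\le0$, the $(l_r+k)$th stable module has dimension vector $-\beta_k$. The cone $C(T^{(r)}_{l_r+k})$ contains $\theta_{-v}$ for $v\in V_k$.
\end{itemize}

Let $A$ be the ultraproduct of the $A^{(r)}$ along a non-principal ultrafilter. It is an algebra of dimension at most $d$ over an algebraically closed field. A finite-dimensional $A$-module $M$ is an ultraproduct of modules $M^{(r)}$. By \L o\'s's theorem, for almost all $r$ the modules $M$ and $M^{(r)}$ have the same dimension vector and the same set of dimension vectors of submodules. We check the hypotheses of Proposition \ref{prop:pencil} for $A$ and $\theta$.

Let $0\ne M\in\TT_\theta$. As $s\to+\infty$, the weight $\theta_{(1,s)}/s$ tends to $\theta$. So $M\in\TT_{\theta_{(1,s)}}$ for large $s$, and $(1,s)$ lies in some $V_k$ with $k\ge1$. By \eqref{eq:closed} and (S3) applied to $M^{(r)}$, the dimension vector of $M$ is a non-negative integer combination of $\beta_1,\dots,\beta_k$. Since $\theta(M)>0$, we get $\theta(M)\ge c$. Likewise $\theta_{-(1,s)}/|s|$ tends to $\theta$ as $s\to-\infty$, and the same argument gives $\theta(M)\le-c$ for $0\ne M\in\FF_\theta$. This is hypothesis (1).

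By (T3) and \eqref{eq:rule}, there are infinitely many $k\le0$ with $w_k\ne0$. For such a $k$, let $B$ be the ultraproduct of the $(l_r+k)$th stable modules. By (S3), the dimension vector of any submodule of $B$ is a non-negative combination of $-\beta_k,\dots,-\beta_0$. So a submodule has $\theta\le0$, and equality forces $Z=0$. Let $B'$ be the quotient of $B$ by its largest $\theta$-semistable submodule. Then $B'\in\FF_\theta$ and $Z(B')=-w_k$. Thus $|\theta(B')|\le C$, whereas $|Z(B')|\ge c|\sigma_k|$ is unbounded. This is hypothesis (2).

Hence there are non-isomorphic $\theta$-stable modules $S,S'$ with the same dimension vector $\delta$. Every non-zero $z_{0,j}$ has positive imaginary part. If $Z(\delta)=0$, then $Z$ vanishes on all composition factors of $S$ and $S'$. These modules are then simple, hence isomorphic, which is excluded. So $Z(\delta)=(0,\mu)$ with $\mu>0$.

The weights $\eta_r=\det(Z_r(-),Z_r(\delta))$ vanish on $\delta$ and converge to $\mu\theta$. Therefore $S^{(r)}$ and $S'^{(r)}$ are $\eta_r$-stable for almost all $r$. But up to a positive factor, $\eta_r$ is one of the weights of Definition \ref{defi:algebra} for $Z_r$. By Section \ref{ssection:coord}, it has at most one stable module. So $S^{(r)}\simeq S'^{(r)}$ for almost all $r$, and $S\simeq S'$. This contradiction completes the induction.
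\end{proof}

\subsection{Proof of Theorem \ref{theorem:quiver}}
\begin{proof}
We work over $\C$. Let $Q'$ be a cluster quiver with a maximal green sequence, and let $W'$ be a non-degenerate potential on it. The Jacobian algebra of $(Q',W')$ is finite-dimensional by \cite[Proposition 8.1]{BDP}. Its dimension depends only on $Q'$. Indeed, the representations attached by \cite{DWZ} to the last cluster of the sequence are, up to duality, the indecomposable projective modules. By \cite[Theorem 5.1]{DWZ}, their dimension vectors are the top degrees of the $F$-polynomials of that cluster. Let $d$ be the largest of these dimensions over the finitely many such $Q'$ with $n$ vertices and height at most $h$.

Now consider the given sequence for $Q$. Choose a non-degenerate potential on $Q$, and let $A$ be its Jacobian algebra or the opposite algebra, according to conventions. By \cite{KY,AIR,BY}, each $R^{(k)}$ corresponds to a two-term silting complex $T_k$ over $A$. The cone $C(T_k)$ consists of the weights which are non-positive on the $\mathbf c$-vectors of $R^{(k)}$. Up to opposition, $\End(T_k)$ is a quotient of the Jacobian algebra of the mutated potential on $Q^{(k)}$.

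Since $\theta_{e^{it}}=-\Im(e^{-it}Z)$, the complexes $T_k$ form a linear maximal green sequence for $A$. By the Rotation Lemma \cite{BHIT}, every $Q^{(k)}$ has a maximal green sequence. Hence $\dim\End(T_k)\le d$ for $p\le k\le q$, and we can take $N'(n,h)=N(n,d)$.
\end{proof}

\section{Proofs of Section \ref{section:finite}}\label{section:proofsfinite}
\subsection{Proof of Theorem \ref{theorem:Demonet}}
\begin{proof}
All complexes in this proof are two-term. Let $A$ be End-bounded, and assume that every class in $K_0(\proj A)$ is presilting. We argue by induction on $n$, the case $n=1$ being clear.

Put $\Delta(g,h)=E(g,h)+E(h,g)$, and let $U,V$ be presilting of classes $g,h$. If $\Delta(g,h)=0$, then $U\oplus V$ is presilting. Otherwise we may assume that there is a non-split triangle $U\to X\to V\to U[1]$. Then $\Hom(X,U[1])$ and $\Hom(V,X[1])$ are proper quotients of $\Hom(V,U[1])$. Moreover $\Hom(U,X[1])$ and $\Hom(X,V[1])$ embed in $\Hom(U,V[1])$. So both $\Delta(g+h,g)$ and $\Delta(g+h,h)$ are smaller than $\Delta(g,h)$. Induction on $\Delta$ gives two consequences.
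\begin{enumerate}
\item[(a)] The real cone spanned by any two classes is covered by silting cones.
\item[(b)] For any presilting $U$ and any class $h$, some $h+m[U]$ with $m\ge0$ is the class of a complex $V$ such that $U\oplus V$ is presilting.
\end{enumerate}

Let $X$ be indecomposable presilting. By \cite[\S4]{Jasso}, the silting complexes containing $X$ correspond bijectively to the silting complexes of an algebra $A_X$ with $K_0(\proj A_X)=K_0(\proj A)/\Z[X]$, compatibly with classes. The bijection is given by silting reduction followed by the functor recalled before Lemma \ref{lem:rotation}. Both are surjective on endomorphism algebras, so $A_X$ is End-bounded. By (b), all its classes are presilting. By induction, only finitely many silting complexes contain $X$.

Thus, for $U\ne0$ presilting, only finitely many silting cones contain $C(U)$. By (b), their images cover the quotient of the space of weights by the span of $C(U)$. So they cover a neighbourhood of the relative interior of $C(U)$.

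Let $T$ be any silting complex. Choose $Z$ so that $\Im Z$ is the dimension function, and $\Re Z$ is an integral weight in the interior of $C(T)$ which is not proportional to $\Im Z$. The compact arc $\{\theta_{e^{it}}\mid0\le t\le\pi\}$ avoids $0$ and meets the interior of $C(T)$. By (a) and the previous paragraph, it has a neighbourhood covered by finitely many silting cones. After a small generic perturbation of $Z$, it avoids the cones of codimension at least two. It then defines a linear maximal green sequence through $T$.

By Theorem \ref{theorem:algebra}, $T$ is obtained from $A[1]$ by a bounded number of mutations. So $A$ is $\tau$-tilting finite.
\end{proof}

\end{document}
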